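\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Algebraically integrable bodies and Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arnold asked for which closed smooth hypersurfaces the volume cut off by a hyperplane depends algebraically on the hyperplane. The answer is known in even dimensions and for convex bodies. We study the non-convex case. We prove a Lefschetz-type theorem, by which an integrable hypersurface in $\R^{2n+1}$ carries all the intersection cohomology of its affine complexification. It follows that the normalized complexification is a Gorenstein Fano variety of index at least $n+1$, provided that its singularities are rational. Under the same condition we classify the integrable hypersurfaces in $\R^7$. There are four types, of degrees $2,4,6,8$, diffeomorphic to $S^6$, $S^2\times S^4$, $SU(3)/T^2$ and $S^2\times S^2\times S^2$.
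\end{abstract}

\maketitle

\section{Introduction}

Archimedes found that the volume of a segment of a ball in $\R^3$ is an algebraic function of the cutting plane. Newton showed that no smooth plane oval has the analogous property. V.I.~Arnold \cite[Problems 1987-14, 1990-27]{Ar} asked which smooth hypersurfaces in $\R^N$ have it.

For even $N$ there are none, by a theorem of V.A.~Vassiliev \cite{V15}. For odd $N$ he found a homological obstruction \cite{V18}. J.~Shan \cite{Sh}, using this obstruction and \cite{KMY}, has recently proved that the only convex examples are ellipsoids; see also \cite{Ag}. Non-convex bodies behave differently: the volume functions of tubes around even-dimensional spheres in odd-dimensional spaces have finitely many branches \cite{V20}. The last paper asks what other examples exist. The difficulty is that such examples depend on the imaginary singular points of the hypersurface, about which nothing is known in advance.

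We show that the real hypersurface controls its complexification to a large extent. In every dimension $2n+1\ge5$ it determines the intersection cohomology and the rational divisor classes, and the canonical class is always an integer multiple of the hyperplane class (Theorem \ref{lef}). If the singularities of the normalization are rational, we get a Fano variety of large index (Theorem \ref{fano}), and Mori theory can be applied.

We carry this out in $\R^7$ (Theorem \ref{seven}). Exactly four types of hypersurfaces occur, one of which is the manifold of complete flags in $\C^3$. All of them are integrable for the same reason: their complexifications are swept out by $3$-planes, just as the complex Archimedes sphere is swept out by lines.

Theorem \ref{lef} is unconditional, but the classification is not. In $\R^7$ the rationality of the singularities is equivalent to an elementary condition: the genus of a generic plane section does not exceed its degree. We know no integrable hypersurface violating this condition, but we have not been able to prove that none exists.

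\subsection{Notation and definitions}

Let $N=2n+1\ge5$, and let $M\subset\R^N$ be a closed connected $C^\infty$-hypersurface bounding a compact body $W$. It is called {\em integrable} if the volume $V(\xi,t)$ of $W\cap\{\xi\cdot x\le t\}$ satisfies a non-trivial polynomial equation $F(\xi,t,V)=0$. Then $M$ is semialgebraic \cite[Remark 1]{V15}, and hence real analytic \cite[8.1.8]{BCR}. We consider only such $M$. Homology has rational coefficients unless stated otherwise.

Denote by $A\subset\CP^N$ the Zariski closure of $M$. It is an irreducible hypersurface; let $d$ be its degree and $g$ the geometric genus of its generic section by a $2$-plane. The Gauss map of $M$ is onto, so the projective dual $A^\vee$ is a hypersurface too.

Let $\nu:Y\to A$ be the normalization, $U$ the smooth part of $Y$, and $\tilde Y\to Y$ a resolution defined over $\R$ and bijective over $U$. The subscript $0$ marks the parts lying over $\C^N$. The hyperplane class on any variety mapped to $A$ is denoted by $H$. Being analytic, $M$ lifts to $U$. The map $\nu$ is an immersion near $M$, and $M$ is open and closed in $\nu^{-1}(\R^N)$.

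A {\em height function} on $M$ is a ratio $\ell=s/s_0$ of real elements of $H^0(Y,H)$, where $s_0$ has no zeros on $M$. Affine functions are examples. Statements on generic height functions will hold both for generic $s$ and for generic affine functions. A {\em form of weight $k$} is a $2n$-form $\omega=\sigma/s_0^k$, where $\sigma\ne0$ is a real element of $H^0(\tilde Y,K_{\tilde Y}+kH)$.

If a member of $|H|$ has a Morse singular point at which $\nu$ is an immersion, then the nearby smooth members contain a {\em vanishing cycle} $\delta\cong S^{2n-1}$. The pairs formed by such a member and such a point make up an irreducible variety. Hence all vanishing cycles are conjugate, up to sign, under parallel transport.

\section{Vanishing cycles of integrable hypersurfaces}

Let $\cF$ be the intersection complex of $A$, regarded as a perverse sheaf on $\CP^N$. A non-zero covector at a point of $\CP^N$ defines a hyperplane through this point.

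\begin{proposition}\label{null}
$M$ is integrable if and only if
\begin{equation}\label{zero}
\delta=0 \ \mbox{ in } \ H_{2n-1}(\tilde Y\cap X) \ \mbox{ for generic hyperplanes } X.
\end{equation}
In this case all hyperplanes defined by the singular support of $\cF$ belong to $A^\vee$.
\end{proposition}

For convex bodies the necessity of (\ref{zero}) was proved in \cite{Sh}. We use a different argument because we need the last assertion.\medskip

{\it Proof of necessity and of the last assertion.} The Radon transform of $\cF$ is a complex on the dual space with stalks $H^*(A\cap X,\cF)$. By \cite{Br} and the decomposition theorem \cite{BBD}, it is, up to shift, the direct sum of a simple perverse sheaf ${\mathcal G}$ and shifted constant sheaves; see also \cite{Be}. Moreover, the singular supports of $\cF$ and ${\mathcal G}$ define the same set of pairs (point, hyperplane). In particular, ${\mathcal G}$ is not locally constant at the points of $A^\vee$.

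By biduality, a generic hyperplane of $A^\vee$ has one Morse tangency with $A$ and is transversal to the other strata. So the monodromy of $IH^{2n-1}(A\cap X)$ around $A^\vee$ is the Picard--Lefschetz transformation
$$\gamma\mapsto\gamma\pm\langle\gamma,\delta\rangle\delta .$$
We can take for $\delta$ the boundary of a small real cap of $M$.

Suppose that ${\mathcal G}$ has full support. Then it is the intermediate extension of an irreducible local system on which this transformation is non-trivial. Hence $\delta$ is a non-zero element of this system, and its orbit spans the system. So $\langle\delta,\delta'\rangle\neq0$ for some other vanishing cycle $\delta'$. This is the obstruction of \cite[Theorem 1]{V18}: each turn along the loop corresponding to $\delta'$ adds the same non-zero function to the volume of the cap. This volume is then not algebraic.

Thus, for integrable $M$, the support of ${\mathcal G}$ is a proper irreducible subvariety containing $A^\vee$, so it equals $A^\vee$. This proves the last assertion. The Picard--Lefschetz transformation is now trivial, so $\delta=0$ in intersection homology by Poincar\'e duality. The map from the homology of the smooth part of $A\cap X$ to that of its resolution factors through intersection homology, by the decomposition theorem. This gives (\ref{zero}). \hfill$\Box$\medskip

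Sufficiency is proved in Lemma \ref{hyp}.

\begin{lemma}\label{pol}
Assume $(\ref{zero})$. Let $\omega$ be a form of weight $k$, and $\ell$ a generic height function with critical values $h_j$ on $M$. Then $k\ge n+1$, all Morse indices of $\ell$ are even, say $2i_j$, and
\begin{equation}\label{rho}
\rho(t):=\int_{M\cap\{\ell=t\}}\frac{\omega}{d\ell}=\sum_{h_j<t}p_j(t).
\end{equation}
Here $p_j$ is a polynomial of degree at most $k-2$ whose lowest term at $h_j$ is $c_j(t-h_j)^{n-1}$, and $(-1)^{i_j}c_j$ has the sign of $\omega$ at the critical point.
\end{lemma}

{\it Proof.} We may assume $k\ge1$, since the weight can be raised. As $\ell$ is generic, $\omega$ does not vanish at its critical points. Let $p_j(t)$ be the integral of $\omega/d\ell$ over the $j$th vanishing cycle. It vanishes to order exactly $n-1$ at $h_j$.

The derivative $p_j^{(k-1)}(t)$ is proportional to the integral of $\omega/(\ell-t)^k$ over the Leray tube around this cycle. This form is holomorphic in the complement of the section $\{s=ts_0\}$ in $\tilde Y$, and by (\ref{zero}) the tube is homologous to zero there. Hence $n-1\le\deg p_j\le k-2$.

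The behaviour of $\rho$ at a Morse critical value is classical, see \cite{Le}, \cite{APLT}. Up to an analytic function, $\rho$ is a non-zero multiple of $p_j(t)\log|t-h_j|$ if the index is odd. If the index is even, it equals $0$ for $t<h_j$ and $p_j(t)$ for $t>h_j$, where the cycle is oriented so that $c_j$ has the stated sign. Now pass the critical values in increasing order. By induction, $\rho$ is a polynomial just to the left of $h_j$. So the logarithm cannot occur, and (\ref{rho}) follows. \hfill$\Box$\medskip

In particular, $M$ is simply connected, and generic height functions are perfect Morse functions with $\chi(M)$ critical points. As in the theory of tight embeddings \cite{Ku}, it follows that
\begin{equation}\label{tight}
H_*(Z)\to H_*(M)\ \mbox{ is injective}
\end{equation}
if $Z$ is the set of minimum points of any height function. Indeed, $Z$ is a deformation retract of a nearby sublevel set, which is isotopic to a sublevel set of a generic height function.

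\begin{lemma}\label{hyp}
Assume $(\ref{zero})$. Then $M$ is integrable, $\deg A^\vee=\chi(M)$, and every complex hyperplane of $A^\vee$ meets the convex hull of $M$.
\end{lemma}

{\it Proof.} The form $\omega=dx_2\wedge\dots\wedge dx_N$ has weight $N$. The function
$$\Phi(\xi,t)=\int_M\frac{\omega}{(t-\xi\cdot x)^N}$$
is holomorphic on the connected set ${\mathcal U}\subset\C^{N+1}$ of equations of hyperplanes missing the convex hull.

Substitute (\ref{rho}). For generic real $\xi$ we find that $\Phi$ is rational in $t$, with poles of order exactly $N-n$ at the $\chi(M)$ points $h_j$ and no others. Its Laurent coefficients at $t=\infty$ are polynomials in $\xi$. Their Hankel determinants of order greater than $(N-n)\chi(M)$ vanish for real $\xi$, hence identically. By Kronecker's criterion, $\Phi$ is rational in all variables.

The reduced denominator of $\Phi$ is homogeneous and has no zeros in ${\mathcal U}\ni(0,1)$. For generic real $\xi$ its roots in $t$ are the $h_j$. So its zero set is $A^\vee$, which proves the last two assertions.

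The coefficients of $p_j$ are read off from the partial fractions of $\Phi$, so they are algebraic in $\xi$. By Stokes' formula, $\rho=-\xi_1\,\partial^2V/\partial t^2$. Integrating (\ref{rho}) twice, we see that $V$ is algebraic. \hfill$\Box$

\begin{remark}\rm
Condition (\ref{zero}) is projectively invariant, so we can and will assume that the hyperplane at infinity is generic. Also, its derivation used only the volume of a small cap. For a body with disconnected boundary, this volume is, up to sign, the jump of the volume function across a wall of tangent hyperplanes. So such a body is integrable if and only if all its boundary components are.
\end{remark}

\section{A Lefschetz theorem and the canonical class}

\begin{theorem}\label{lef}
Let $M\subset\R^{2n+1}$ be integrable. Then:

{\rm 1.} $A$ is smooth along $M$ and has no other real points.

{\rm 2.} The restriction $IH^*(Y_0)\to H^*(M)$ is an isomorphism, and $U_0$ has no non-trivial connected finite coverings.

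{\rm 3.} The group $\Cl(Y)/\Z H$ of Weil divisor classes modulo $H$ has no torsion. The Chern class of the restriction to $M$ defines an isomorphism $(\Cl(Y)/\Z H)\otimes\Q\cong H^2(M)$.

{\rm 4.} Every divisor on $Y$ invariant under complex conjugation is linearly equivalent to an integer multiple of $H$. In particular, $K_Y\sim-aH$ with $a\in\Z$.
\end{theorem}

{\it Proof.} We follow the Morse-theoretic proofs of Lefschetz theorems \cite{GM}, but measure the distance from a real convex set.

Let $\Omega\subset\R^N$ be any compact convex set containing $M$. Choose a smooth proper strictly convex function $\varphi$ on $\C^N$ such that $\{\varphi<0\}$ is a small neighborhood of $\Omega$. At a point with $\varphi\ge0$, the complex hyperplane tangent to the level set of $\varphi$ misses $\Omega$. By Lemma \ref{hyp} it is not in $A^\vee$. By Proposition \ref{null}, $d\varphi$ is then not in the singular support of $\cF$. The microlocal Morse lemma \cite[5.4.19]{KS} gives $H^*(\C^N,\cF)\cong H^*(\{\varphi<0\},\cF)$. Shrinking the neighborhood, we get
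\begin{equation}\label{iso}
H^*(\C^N,\cF)\cong H^*(\Omega,\cF).
\end{equation}

The lowest cohomology sheaf of $\cF$ is $\nu_*\Q$, in degree $-2n$. So (\ref{iso}) implies that $\nu^{-1}(\Omega)$ is connected, and hence equal to $M$. Enlarging $\Omega$ and varying the affine chart, we obtain statement 1. Now (\ref{iso}) is the isomorphism of statement 2.

Take a connected $m$-sheeted covering of $U_0$ and extend it to a normal variety finite over $Y_0$. Let $\cF_1$ be the direct image on $\C^N$ of the intersection complex of this variety. It is a perverse sheaf, locally isomorphic to $\cF^{\oplus m}$ outside the image of the singular locus of $Y$. Choose $\varphi$ to be Morse on a stratification adapted to $\cF_1$ and to this image. In the region $\varphi\ge0$, only critical points on strata of dimension $s\le2n-2$ can change the cohomology of sublevel sets.

The normal Morse data of a perverse sheaf on an $s$-dimensional stratum lie in degree $-s$ \cite[\S10.3]{KS}. So the relative groups at these critical points vanish in degrees below $2-2n$, and $H^{-2n}$ does not change. Thus the covering is connected over $M$. As $M$ is simply connected, $m=1$. This proves statement 2.

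We have $\Cl(Y)/\Z H=\Pic(U_0)$. A torsion element of this group would define a cyclic covering, so there is no torsion. Statement 2 also gives $H^1(\tilde Y)=0$. By Kawamata--Viehweg vanishing, $H^1=0$ also for the generic linear sections of $\tilde Y$ of dimension at least $2$, including the section at infinity. By the Gysin sequence, $H^2(\tilde Y)\to H^2(\tilde Y_0)$ is therefore onto.

Since $Y_0$ is normal, $IH^2(Y_0)$ injects into $H^2(U_0)$. By the decomposition theorem, its image is the image of $H^2(\tilde Y_0)$. Consequently
$$H^2(M)\cong IH^2(Y_0)\cong H^2(\tilde Y)/\langle\mbox{divisors in }\tilde Y\setminus U_0\rangle .$$
Complex conjugation acts trivially on the left-hand side, and it exchanges $H^{2,0}(\tilde Y)$ and $H^{0,2}(\tilde Y)$. So $H^{2,0}(\tilde Y)=0$, and the right-hand side is $\Pic(U_0)\otimes\Q$. This proves statement 3.

Finally, an invariant divisor defines on $M$ the complexification of a real line bundle, whose rational Chern class is zero. This proves statement 4. \hfill$\Box$\medskip

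For an effective divisor $L\ne0$ on $Y$, we therefore have a positive integer $c=c(L)$ with
\begin{equation}\label{c}
L+\bar L\sim cH,\qquad 2\deg L=cd .
\end{equation}
The adjunction formula gives
\begin{equation}\label{genus}
2g-2=(2n-1-a)d .
\end{equation}

\begin{theorem}\label{fano}
Let $M$ be integrable. If $Y$ has rational singularities, then it is a Gorenstein Fano variety with canonical singularities, and $a\ge n+1$. For $n=3$ the following are equivalent: $Y$ has rational singularities; $a\ge4$; $g\le d$.
\end{theorem}

{\it Proof.} Since $K_Y$ is Cartier, the singularities are rational if and only if they are canonical. In this case a nowhere vanishing section of $K_Y+aH$ is a form of weight $a$, so $a\ge n+1$ by Lemma \ref{pol}.

Let $n=3$. By (\ref{genus}), $a\ge4$ is equivalent to $g\le d$. Suppose that $a\ge4$ and that the non-canonical locus is non-empty, of codimension $m\ge2$. Let $S$ be a generic real $m$-dimensional linear section of $Y$, and $\tilde S$ its preimage in $\tilde Y$. The direct image of $K_{\tilde S}+(a-6+m)H$ is an ideal sheaf $J\subset\cO_S$. Its zero set is finite, non-empty and invariant under conjugation. It has no real points, so it has at least two points.

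However, $H^1(S,J)=0$. For $a-6+m>0$ this is Kawamata--Viehweg vanishing. Otherwise $m=2$, and it follows from $H^1(\tilde S)=0$. Hence the constants map onto $H^0(\cO_S/J)$, a contradiction. \hfill$\Box$

\section{Integrable hypersurfaces in $\R^7$}

\begin{theorem}\label{seven}
Let $M\subset\R^7$ and $g\le d$. Then $M$ is integrable if and only if $A$ is swept out by complex $3$-planes. In this case one of the following holds.

{\rm 1.} $d=2$, and $M$ is an ellipsoid.

{\rm 2.} $d=4$, and $M$ is the image of a product of round spheres $S^2\times S^4\subset\R^8\subset\RP^8$ under a linear projection to $\RP^7$.

{\rm 3.} $d=6$, $M$ is diffeomorphic to $SU(3)/T^2$, and $Y$ is an intersection of a quadric and a cubic in $\CP^8$.

{\rm 4.} $d=8$, $M$ is diffeomorphic to $S^2\times S^2\times S^2$, and $Y$ is a real linear section of codimension $2$ of the variety
$$r_i^2=x_{i1}^2+x_{i2}^2+x_{i3}^2\quad(i=1,2,3)\quad\mbox{in }\CP^{11}.$$

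In cases {\rm 3} and {\rm 4}, $Y$ has a small resolution which is a $\CP^3$-bundle over the variety of complete flags in $\C^3$, respectively over $(\CP^1)^3$, and $M$ is a section of this bundle. All four cases occur.
\end{theorem}

The sufficiency of the ruling and the existence of examples are proved in \S\ref{ex}. In each of the four cases $A$ is swept out by $3$-planes; in case 2 they are products of lines and planes lying on the two complex spheres. So we assume that $M$ is integrable and derive the list.

Put $b=b_2(M)$, so that $\deg A^\vee=2b+2$. If $b=0$ or $d=2$, we are in case 1. Assume from now on that $b\ge1$ and $d>2$. By (\ref{genus}) and Theorem \ref{fano}, either $a=5$, or $a=4$ and $d$ is even.

\subsection{Real restrictions for $a=4$}

If $a=4$, then $M$ carries a positive form $\mu$ of weight $4$. Lemma \ref{pol} becomes a formula of Duistermaat--Heckman type \cite{DH}:
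\begin{equation}\label{dh}
\mu\{\ell<t\}=\frac13\sum_{h_j<t}c_j(t-h_j)^3 .
\end{equation}
Here $c_j>0$ for indices $0,4$, and $c_j<0$ for indices $2,6$.

\begin{lemma}\label{top}
Let $a=4$. If the minimum set $Z$ of a non-constant height function is infinite, then the restriction $H^2(M)\to H^2(Z)$ is non-zero. Moreover, $H^2(W)\ne0$.
\end{lemma}

{\it Proof.} Let the function be $\ell$, with minimum $0$. Fix a small $\eta>0$, and let $\ell'$ be generic and close to $\ell$, with minimum $h$. Its only critical point of index $6$ lies above the level $\eta$. If there are no critical points of index $2$ below this level, then (\ref{dh}) gives
$$\mu\{\ell'<t\}\le\mu(M)\Big(\frac{t-h}{\eta-h}\Big)^3,\qquad h<t<\eta .$$
Letting $\ell'\to\ell$, we get $\mu\{\ell<t\}=O(t^3)$. But $\{\ell<t\}$ contains a ball of radius $\mbox{const}\cdot\sqrt t$ around each point of $Z$, with a uniform constant. So $Z$ would be finite. Hence there is a critical point of index $2$ below $\eta$. Since $\ell'$ is perfect, the first assertion follows.

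Call a critical point of an affine function on $M$ {\em entering} if the gradient there points into $W$. By Morse theory, $W$ is built of even-dimensional cells corresponding to the entering points. Since $M$ is not a sphere, it is not convex, and some supporting hyperplane touches it at more than one point. By (\ref{tight}) the contact set is connected, hence infinite. The critical point of index $2$ found near it is entering, so $H^2(W)\ne0$. \hfill$\Box$\medskip

The lemma applies to $Z=L\cap M$ if $L\neq\bar L$ is a prime divisor with $c(L)=1$. Indeed, the height function with divisor $L+\bar L$ is locally a unit times $|s|^2$, where $s$ is an equation of $L$. So it does not change sign on $M$.

\begin{lemma}\label{cross}
If $a=4$, then $b\ge2$.
\end{lemma}

{\it Proof.} The argument is in the spirit of the crossing rule for eigenvalues \cite{FRS}. Let $b=1$. A generic linear function $\xi$ has four critical points, of indices $0,2,4,6$. The first two are entering, by Lemma \ref{top}. Replacing $\xi$ by $-\xi$, we see that the other two are not. So $W\simeq S^2$.

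For large $t$, (\ref{dh}) gives $\sum c_j(t-h_j)^2\equiv0$. Hence the signs of the $c_j$ alternate as $h_j$ increases, and the indices occur in the order $0,2,4,6$.

For any real unit $\xi$, let $h_1\le\dots\le h_4$ be the roots in $t$ of the equation of $A^\vee$. The points with generic normal are dense in $M$. So, by continuity, all entering critical values of $\xi$ are at most $h_2$, and all others are at least $h_3$. Let $W'$ be a small closed $\varepsilon$-neighborhood of $W$. Passing to $W'$ lowers the first group of values by $\varepsilon$ and raises the second by $\varepsilon$.

Let $\tau(\xi)$ be a smooth odd function within $\varepsilon/2$ of $(h_2+h_3)/2$. The hyperplanes $X_\xi=\{\xi\cdot x=\tau(\xi)\}$ are all transversal to $\partial W'$. Both halves of $W'$ are deformation retracts of it, so the inclusion $W'\cap X_\xi\subset W'$ is a homology equivalence. The $X_\xi$ form a bundle over $\RP^6$ isomorphic to $\xi^\perp$, and the sections $W'\cap X_\xi$ form a subbundle ${\mathcal W}$.

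Now use coefficients $\Z_2$, and put $R=H^*(\RP^6)$. The $R$-module $H^*({\mathcal W})$ is free on $1$ and $\alpha$, where $\alpha$ comes from $W'\simeq S^2$; thus $Sq\,\alpha=\alpha$. By duality $H^*({\mathcal W},\partial{\mathcal W})$ has the same total dimension, so its Serre spectral sequence degenerates. It is therefore free on a class $u$ of degree $4$ and on $\alpha u$.

The map from $H^*({\mathcal W},\partial{\mathcal W})$ to the cohomology of the Thom space of $\xi^\perp$ sends $u$ to $0$ and $\alpha u$ to the Thom class. Its kernel is $Ru$, so $Sq\,u=wu$ for some $w\in R$ having no terms of degree above $4$. Then $Sq(\alpha u)=w\alpha u$, so $w$ is the total Stiefel--Whitney class of $\xi^\perp$. But this class is $1+z+\dots+z^6$, where $z$ generates $R$. This is a contradiction. \hfill$\Box$

\subsection{Extremal contractions}

By \cite{BCHM}, $Y$ has small $\Q$-factorializations $Y'\to Y$, and any given divisor is nef over $Y$ on one of them. Their nef cones are rational polyhedral, and nef divisors on them are semiample. They are isomorphisms near $M$.

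Let $f:Y'\to B$ be the contraction of an extremal ray on which $H$ is positive. The map to $A$ is finite on the fibres of $f$. The subspace $f^*\Pic(B)\otimes\Q$ is a complement to $H$, so Theorem \ref{lef} gives
\begin{equation}\label{pic}
f^*:\Pic(B)\otimes\Q\ \cong\ H^2(M).
\end{equation}

We use the following facts of adjunction theory; see \cite{Fu89}, \cite{Fu} and \cite[Theorem 2.1]{An}.
\begin{itemize}
\item If $\dim B<6$, a general fibre has dimension at least $a-1$. If its dimension is $a-1$ or $a$, it is respectively a projective space or a quadric, with hyperplane class $H$.
\item A component of a fibre having dimension greater than $6-\dim B$ has dimension at least $a$. In the case of equality, its normalization is $\CP^a$ with hyperplane class $H$.
\end{itemize}

On the other hand, $A$ contains no real line, by Theorem \ref{lef}. So {\em a linear subspace of $A$ has at most one real point}. In particular, {\em $A$ contains no $\CP^4$}, since a $\CP^4\subset\CP^7$ meets its conjugate at least along a line.

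If $L$ is a fibre of a morphism $Y'\to\CP^1$ given by sections $\sigma_0,\sigma_1$, we write $q=(\sigma_j\bar\sigma_k)$ for the Hermitian $2\times2$ matrix of sections of $c(L)H$. On $M$ it has rank one, and we can take it to be positive semidefinite. Its image line gives the map $M\to\CP^1$. This map is onto, because $L$ is not proportional to $H$ and so has non-zero class in $H^2(M)$.

\subsection{The case $a=5$}

The only possibility not involving a $\CP^4$ is $B=\CP^1$ with quadric fibres. By (\ref{c}), $d=4$ and $c=1$. So $Y$ is a del Pezzo variety of degree $4$, that is, an intersection of two quadrics in $\CP^8$ \cite{Fu}. One of them is $\det q=0$. We write it as $r^2=|x|^2$, where $x\in\R^3$ and $r>0$ on $M$.

The subspace $r=x=0$ contains no real points of $Y$, so the second quadric is definite on it. Completing the square, we write this quadric as $|y|^2=Q(r,x)$, $y\in\R^5$. On the real cone $r^2=|x|^2$ we have $Q\ge0$, since $M\to\CP^1$ is onto. A non-trivial zero would give a real singular point of $Y$, so $Q>0$. By Finsler's lemma, some combination of $Q$ and $r^2-|x|^2$ is definite, so these forms can be diagonalized simultaneously. In the chart $r=1$ we get
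$$M=\{|x|=1,\ |y|^2=a_1x_1^2+a_2x_2^2+a_3x_3^2\},\qquad a_i>0 .$$
If the $a_i$ are not all equal, the minimum set of $y_1$ is a pair of points or a circle. This contradicts (\ref{tight}). So we are in case 2.

\subsection{The case $a=4$: the contraction is not birational}\label{bir}

Suppose that $f$ is birational. Since there is no $\CP^4$, it contracts a prime divisor $E$ to a point.

For $k\ge-4$, the higher direct images of $\cO(kH)$ and $\cO(kH-E)$ vanish by the Kawamata--Viehweg theorem. So $H^i(E,kH)=0$ for $i>0$ and $k\ge-4$. Hence the Hilbert polynomial of $E$ is $\binom{k+4}{4}(1+ek/5)$, where $e=\deg E$, and $h^0(E,H)=e+5$. Thus $E$ is a variety of minimal degree \cite{Fu}. As it contains no $\CP^4$, it is a quadric or a cone over the Veronese surface.

The divisor $E$ is not proportional to $H$. So $E\neq\bar E$, its class in $H^2(M)$ is non-zero, and $Z=E\cap M$ has dimension at least $4$. By (\ref{pic}), $H^2(M)$ restricts to zero on $Z$. To contradict Lemma \ref{top}, it remains to show that $c(E)=1$. For a quadric this follows from (\ref{c}), as $d\ge4$.

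In the Veronese case, the image of $E$ in $A$ is a union of $3$-planes $\Pi_v$, $v\in\CP^2$, containing a fixed $2$-plane $\Pi$. Each $\Pi_v$ has at most one real point. Since $\dim Z\ge4$, the plane $\Pi$ has none, and $\Pi_v$ has one for all $v$ in some open set.

Project to $\CP^1$ from the real $5$-plane spanned by $\Pi$ and $\bar\Pi$. Unless all $\Pi_v$ lie in this $5$-plane, we obtain a rational function of $v$. It is real on an open set, hence constant. In either case $E$ lies in a real hyperplane. This hyperplane also contains $\bar E$, so $c(E)=1$.

\subsection{The case $a=4$: the base is not a surface}

By Lemma \ref{cross} and (\ref{pic}), we now have $\dim B=2$ or $3$. Suppose that $\dim B=2$. Then all triple products in $H^2(M)$ vanish. By Poincar\'e duality,
\begin{equation}\label{cup}
H^2(M)\cdot H^2(M)=0 .
\end{equation}

Every effective divisor on $Y$ has a multiple without fixed components. Indeed, choose a small $\Q$-factorialization on which it is nef over $Y$. If it were not nef, it would be negative on an $H$-positive extremal ray. The contraction of this ray would be birational, contrary to \S\ref{bir}.

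It follows that $B$ has no curves of negative self-intersection. Its nef cone is then the closed positive cone of the intersection form, and this is polyhedral only if $b=2$. The two boundary rays define fibrations $f_1,f_2:Y'\to B\to\CP^1$. Their classes $\alpha_1,\alpha_2$ form a basis of $H^2(M)$.\smallskip

{\it Step 1: the general fibre of $f$ is a quadric of rank $k\ge5$.} Otherwise it is a union of $3$-planes. Then there is a smooth connected projective threefold $B'$, mapping onto $B$, which parameterizes $3$-planes lying in the fibres and covering $Y'$.

The planes having a real point form a real analytic subset of $B'$. They cover $M$, one point each, so this subset has dimension $6$ and is all of $B'$. Taking the real point, we factor $B'\to B$ continuously through $M$. As $H^*(B)\ni\alpha_1\alpha_2$ has non-zero pull-back to $B'$, this contradicts (\ref{cup}).\smallskip

{\it Step 2: a general fibre $L$ of $f_i$ has degree $e\le5$.} We have $K_L=-4H$. Vanishing and Serre duality determine the Hilbert polynomial of $L$, and give
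$$h^0(L,H)=e+4,\qquad h^0(L,2H)=6e+10 .$$
The map $f$ fibres $L$ into quadrics over a rational curve. The direct images $\cE_1,\cE_2$ of $H$ and $2H$ on this curve have ranks $6$ and $20$, hence degrees $e-2$ and $6e-10$. The kernel of $S^2\cE_1\to\cE_2$ is therefore a line bundle of degree at least $7(e-2)-(6e-10)=e-4$.

This kernel lies in $S^2\cE'$ for a subbundle $\cE'\subset\cE_1$ of rank $k$, and has non-zero discriminant there. The general quadric maps birationally into $\CP^7$, so $\cE_1$ is generically generated by sections, and $\deg\cE'\le e-2$. Hence $k(e-4)\le2(e-2)$, which gives $e\le5$.

By (\ref{c}), either $c=1$, or $c=2$ and $d=4$.\smallskip

{\it Step 3: $c=1$ is impossible.} Suppose that $c=1$ for $f_1$. A general fibre $Z$ of $f_1|_M$ is an oriented $4$-manifold dual to $\alpha_1\ne0$. Since $\alpha_1|_Z=0$, Lemma \ref{top} gives $\alpha_2|_Z\ne0$. By (\ref{tight}), $\alpha_2\cap[Z]$ is non-zero in $H_2(M)$. This contradicts (\ref{cup}). The same applies to $f_2$.\smallskip

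{\it Step 4: $c=2$, $d=4$ is impossible.} Here $K_Y=-4H$ is the pull-back of the dualizing sheaf of the quartic $A$, so $A$ is normal. The entries of the matrix $q$ of $f_i$ are thus quadratic polynomials.

The polynomial $\det q$ is not identically zero. Otherwise $q$ would be a column of linear forms times its adjoint, and we would have $L\sim H$. So $\det q$ is the equation of $A$. Hence $q$ is positive definite on one side of $M$ in $\RP^7$, and indefinite on the other. The eigenline of the positive eigenvalue extends $f_i$ to the latter side.

Since $H^2(W)\ne0$, the classes $\alpha_1,\alpha_2$ cannot both extend to the exterior of $W$. So, for one value of $i$, the matrix $q$ is positive definite exactly on $\RP^7\setminus W$.

Let $D$ be the $3$-ball of positive semidefinite Hermitian matrices of trace $1$, and consider the compact set
$$\{(x,p)\in\R^7\times D:\ \tr(p\,q(x))\le0\}.$$
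It projects onto $W$ with convex fibres. Its fibres over $D$ are convex too, because $q$ is positive definite at infinity. Its image in $D$ is the complement of an open convex set, and contains $\partial D$ because $f_i|_M$ is onto. By the Vietoris--Begle theorem, $W$ has the cohomology of a point or of $S^2$. Then $b=b_2(W)+b_4(W)\le1$, a contradiction.

\subsection{The case $a=4$: end of the proof}

So $\dim B=3$, and the general fibre is $\CP^3$. No divisor is contracted to a point, since a divisor missing the general fibre is a pull-back from $B$. A four-dimensional component of a fibre would give a $\CP^4$. Thus all fibres are $3$-cycles of degree one.

They define a morphism from the normal variety $B$ to the Grassmannian, that is, a rank $4$ subbundle $\cE\subset\cO_B^8$. The map from $Y'$ to the bundle of lines in $\cE$ is finite and birational, hence an isomorphism.

Each fibre contains at most one point of $M$. It contains no real tangent vector of $M$ either, since there are no real lines. Also, $B$ is smooth along $f(M)$, because $Y'$ is smooth along $M$. So $f|_M$ is an open embedding with compact image, and hence a diffeomorphism onto $B$.

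The equality $K_{Y'}=-4H$ gives $c_1(\cE^*)=c_1(B)$. This class is ample, since different points of $B$ give different planes. So $B$ is a Fano threefold, and $c_1c_2=24$.

The tangent bundle of the hypersurface $M$ is stably trivial. Hence $c_1$ is even, say $c_1=2h$, and $c_1^2-2c_2=p_1=0$. Therefore $c_1^3=48$ and $h^3=6$. By the classification of del Pezzo threefolds \cite{Fu}, $B$ is the variety of complete flags in $\C^3$ or $(\CP^1)^3$.

The tangent space of a fibre at its real point is $T^{0,1}B\subset TM\otimes\C$. So topologically $\cE\cong\C\oplus\overline{TB}$, and $c(\cE)^{-1}=c(TB)$ by stable triviality. It follows that $d=c_3(B)$, which is $6$ or $8$ respectively, and that $\deg f^*\beta=\beta\cdot c_2(B)$ for divisors $\beta$ on $B$.

If $d=6$, the curve section of $Y$ is a non-hyperelliptic canonical curve of genus $4$. It is a complete intersection of type $(2,3)$. By Kawamata--Viehweg vanishing, the generators and relations of its canonical ring lift to $Y$. This is case 3.

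If $d=8$, the fibres of the three maps $f_i:Y'\to\CP^1$ have degree $4$, so $c=1$. Their matrices $q_1,q_2,q_3$ map $Y$ linearly into
$$\Lambda=\{\det q_1=\det q_2=\det q_3=0\}\subset\CP^{11}.$$
On a fibre of $f$, the entries of the $q_i$ determine the three conjugate maps $\bar f_i$, which are local coordinates at its real point. So every fibre is embedded. Since the $q_i$ also determine $f$, we obtain a morphism from $Y$, birational onto an image of degree $8$.

As $h^0(Y,H)=d/2+6=10$, this image lies in a real subspace $P\cong\CP^9$. This subspace is transversal to $\Lambda$ along $M$. Otherwise a non-trivial combination $\sum\lambda_i|z_i|^2$, where $z_i$ is a local equation of a fibre of $f_i$, would vanish near a point of $M$. This is impossible, since the $z_i$ are local coordinates.

So the image is a component of $P\cap\Lambda$, and by B\'ezout's theorem it is the whole intersection. Its dualizing sheaf is $-4H=K_Y$, so it is normal and isomorphic to $Y$. This is case 4. \hfill$\Box$

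\section{Examples of integrable hypersurfaces}\label{ex}

\begin{proposition}\label{ruled}
If $A\subset\CP^{2n+1}$ is swept out by $n$-planes, then $M$ is integrable.
\end{proposition}

{\it Proof.} Let $u\in A$ be generic, $X$ the tangent hyperplane at $u$, and $\Pi\subset A\cap X$ an $n$-plane through $u$. By biduality, $X$ is transversal to the lower strata of any stratification of the map $\tilde Y\to A$. So $u$ is the only singular point of $\tilde Y\cap X$.

Remove a small ball around $u$ from the strict transform of $\Pi$, and move the resulting chain into a nearby smooth section. Its boundary is a sphere in the Milnor fibre of $u$. In Morse coordinates, $T_u\Pi$ is a maximal isotropic subspace of $\C^{2n}$, and taking the real part maps it isomorphically onto $\R^{2n}$. So this sphere is homologous to $\pm\delta$, and (\ref{zero}) holds. \hfill$\Box$\medskip

It remains to give examples for cases 2--4 of Theorem \ref{seven}.

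For case 2, take the product $S^2\times S^4$ of unit spheres. For case 3, take the set of traceless Hermitian $3\times3$ matrices with given distinct eigenvalues; this is Cartan's isoparametric hypersurface. Each lies in a round sphere $S^7\subset\R^8$. Let $M$ be its stereographic image from a point of this sphere not lying on it.

The complexifications are complete intersections of types $(2,2)$ and $(2,3)$, which miss the centre of projection. The first is swept out by products of lines and planes. The second is swept out by the planes $x+{\mathfrak n}$, where ${\mathfrak n}$ consists of the matrices strictly triangular in an eigenbasis of $x$. So Proposition \ref{ruled} applies.

For case 4 we use the iterated tube, which was proposed as a candidate in \cite{V20}. Let $x\in\R^3$, $y,z\in\R^2$, $R_2>R_3>0$ and $R_1>R_2+R_3$. Define $M$ by eliminating $r_1,r_2>0$ from
$$r_1^2=|x|^2,\quad r_2^2=(r_1-R_1)^2+|y|^2,\quad R_3^2=(r_2-R_2)^2+|z|^2 .$$
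After homogenization, these equations define the section of a product of three quadratic cones in $\C^4$ by a subspace of codimension $2$. Each cone is a union of $2$-dimensional subspaces, so the section is a union of $4$-dimensional ones. The projection forgetting $r_1,r_2$ is finite on it, and Proposition \ref{ruled} applies again.

In all three examples, a generic plane section of $A$ is dominated by a component of a complete intersection curve of type $(2,2)$, $(2,3)$ or $(2,2,2)$. So $g\le5$. Since the inequality $g\le d$ is automatic for $d\le4$, it holds in all of them. This completes the proof of Theorem \ref{seven}. \hfill$\Box$

\end{document}
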